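\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

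\title[Essential spectra of the Drude-Lorentz system]{Essential spectra and open sets of eigenvalues of the dissipative Drude-Lorentz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferraresso and Marletta determined the first four essential spectra of the asymptotically constant lossy Drude-Lorentz system away from two lines in the frequency plane. We determine them in the whole plane, where a magnetic term has to be added. We then show that the formula fails for the fifth essential spectrum: there are real-analytic media in $\R^3$ whose eigenvalues fill an open set. For equal damping constants and overdamped limits at infinity, such a failure is possible in some domain if and only if both limiting plasma frequencies are non-zero. Fast decay of the inhomogeneity restores the formula in $\R^3$, and for matched overdamped media in a coaxial waveguide we find the exact rate required. As an application we enclose the spectral pollution of domain truncation in the whole plane, and show that truncation can miss almost all of an open set of eigenvalues.\\[0.2cm]
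\emph{Classification:} 35P05 \: 35Q61 \: 47A56
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Drude-Lorentz model}
Time-harmonic fields in a lossy Drude metamaterial with perfectly conducting boundary satisfy
\begin{equation}\label{PDE}
\curl H=Y(\omega)E,\qquad \curl E=-Z(\omega)H\quad\text{in }\Omega,\qquad (\nu\times E)|_{\partial\Omega}=0,
\end{equation}
where
\[
Y(\omega)=-i\omega+\frac{\theta_e^2}{\gamma_e-i\omega},\qquad
Z(\omega)=-i\omega+\frac{\theta_m^2}{\gamma_m-i\omega}.
\]
The damping constants $\gamma_e,\gamma_m$ are positive, and the plasma frequencies $\theta_e,\theta_m$ are non-negative functions in $L^\infty(\Omega)$. Unless otherwise stated, $\Omega\subseteq\R^3$ is an unbounded Lipschitz domain, with no uniformity required of its boundary, and $\theta_e,\theta_m$ tend to constants $\theta_e^0,\theta_m^0$ as $|x|\to\infty$.

For conducting media, Alberti, Brown, Marletta and Wood \cite{ABMW} split the essential spectrum into a part coming from infinity and a part carried by gradient fields; see also \cite{BFMT,FM2}. Ferraresso and Marletta \cite{FM} obtained such a splitting for \eqref{PDE}. They eliminate $H$, and so have to omit the lines on which the resulting second order operator may fail to be sectorial. In bounded geometries it is known that an electric and a magnetic scalar problem both enter the Fredholm theory of Maxwell's equations with sign-changing coefficients \cite{BCC,CDS}. Flat interfaces between dispersive media are treated in \cite{BDPW,DPSW}, and \cite{CJ} is a recent survey.

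We remove the restriction on the frequency in \cite{FM}, and then ask whether the spectrum outside the resulting curves is discrete. It need not be. Non-selfadjoint differential operators with open sets of eigenvalues are known \cite{Seeley,Wang}, but we know of no earlier example for a passive, asymptotically homogeneous electromagnetic medium.

\subsection{Notation}
\noindent$\bullet$ $\cH=L^2(\Omega)^3\oplus L^2(\Omega)^3$. The operator $\curl_0$ is the closure of the curl on $C_c^\infty(\Omega)^3$, and $\curl=(\curl_0)^*$. We write $\cC$ for the self-adjoint operator $\curl\curl_0$ in the space of divergence-free fields.

\noindent$\bullet$ $P_e$ and $P_m$ are the orthogonal projections in $L^2(\Omega)^3$ onto the closures of $\nabla C_c^\infty(\Omega)$ and $\nabla C_c^\infty(\R^3)|_\Omega$. We put $P=P_e\oplus P_m$ and $Q=I-P$. A \emph{cut-off} is a real function in $C_c^\infty(\R^3)$.

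\noindent$\bullet$ A \emph{singular sequence} for an operator $T$ consists of unit vectors $u_n\wto0$ with $Tu_n\to0$. We use the essential spectra of \cite[Ch.~IX]{EE}. Thus $\omega\in\sigma_e(T)=\sigma_{e2}(T)$ if $T-\omega$ has a singular sequence, and $\omega\notin\sigma_{ek}(T)$ for $k=1,3,4$ if $T-\omega$ is respectively semi-Fredholm, Fredholm, or Fredholm of index zero. The set $\sigma_{e5}(T)$ is $\sigma_{e1}(T)$ together with those components of its complement which miss the resolvent set $\rho(T)$. The spectrum outside $\sigma_{e5}(T)$ consists of isolated eigenvalues of finite multiplicity.

\noindent$\bullet$ For a pencil, $\omega\in\sigma(\cL)$ means $0\in\sigma(\cL(\omega))$, and similarly for eigenvalues and for $\sigma_{ek}$, $k\le4$. The \emph{analytic Fredholm theorem} \cite[\S XI.8]{GGK} says that a holomorphic family of Fredholm operators on a connected open set is either nowhere invertible or invertible off a discrete set.

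\subsection{Operator formulations and main results}
System \eqref{PDE} reads $\cL(\omega)(E,H)=0$, where
\[
\cL(\omega)=A-M(\omega),\qquad
A=\begin{pmatrix}0&i\curl\\-i\curl_0&0\end{pmatrix}=A^*,\qquad M=i\diag(Y,Z),
\]
and $\omega$ lies outside the set of poles $\Pi=\{-i\gamma_e,-i\gamma_m\}$. As in \cite{FM}, $\cL$ is a Schur complement of the operator
\[
\cA=\begin{pmatrix}A&B\\B&-iD\end{pmatrix},\qquad B=\diag(\theta_e,\theta_m),\quad D=\diag(\gamma_e,\gamma_m),
\]
in $\cH\oplus\cH$. By the Frobenius-Schur factorisation, $\cA$ and $\cL$ have the same spectrum, eigenvalues and $\sigma_{ek}$, $k\le4$, outside $\Pi$.

The subscript $\infty$ indicates that $\theta_e,\theta_m$ are replaced by their limits, and $V=M-M_\infty$. For $*=e,m$ let
\[
f(\omega)=-Y_\infty(\omega)Z_\infty(\omega),\qquad \zeta_*(\omega)=\omega^2+i\gamma_*\omega,\qquad T_*=P_*\theta_*^2|_{\ran P_*}.
\]
The operators $T_e,T_m$ are bounded and self-adjoint. In this notation, \cite[Theorem 1.1]{FM} identifies $\sigma_{ek}(\cL)$, $k\le 4$, with $f^{-1}(\sigma_e(\cC))\cup\zeta_e^{-1}(\sigma_e(T_e))$ inside
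\[
\Sigma=\{\omega:\re\omega\neq0,\ \im\omega\neq-\gamma_m/2\}.
\]
Our first result covers all frequencies.

\begin{theorem}\label{thm:dec}
For $k=1,2,3,4$,
\begin{equation}\label{dec}
\sigma_{ek}(\cA)=\Pi\cup f^{-1}(\sigma_e(\cC))\cup\zeta_e^{-1}(\sigma_e(T_e))\cup\zeta_m^{-1}(\sigma_e(T_m)),
\end{equation}
and $\sigma_{ek}(\cL)=\sigma_{ek}(\cA)\setminus\Pi$.
\end{theorem}

The last term is never empty and lies outside $\Sigma$. For the dependence of $\sigma_e(\cC)$ on $\Omega$, see \cite{FM3}.

Formula \eqref{dec} holds for $k=5$ exactly when the rest of the spectrum is discrete. This was verified for one example in \cite[Section 6]{FM}. Our main result shows that it is false in general, and says exactly when it can fail in the overdamped range with equal damping.

\begin{theorem}\label{thm:five}
Fix $\gamma_e=\gamma_m=\gamma$ and $\theta_e^0,\theta_m^0\in[0,\gamma/2]$. Then \eqref{dec} holds with $k=5$, for every $\Omega$ and all coefficients with these limits, if and only if $\theta_e^0\theta_m^0=0$.

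If $\theta_e^0\theta_m^0\ne0$, there are coefficients with these limits for which a non-empty open set $U\subset\C$ consists of eigenvalues of $\cA$. One of $\theta_e^2,\theta_m^2$ is constant and the other is real-analytic. The domain is $\R^3$ if $\theta_e^0=\theta_m^0$, and a straight waveguide with square cross-section otherwise.
\end{theorem}

Such media are exceptional. To quantify this we use the condition
\begin{equation}\label{decay}
|\theta_e(x)-\theta_e^0|+|\theta_m(x)-\theta_m^0|\le Ce^{-2\beta|x|}.
\end{equation}
A \emph{cylinder} is a set $\R\times\Gamma$ with $\Gamma\subset\R^2$ a bounded Lipschitz domain.

\begin{theorem}\label{thm:pos}
Formula \eqref{dec} holds with $k=5$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\theta_e^0=\theta_m^0=0$.
\item Given coefficients $\theta_*^2$ are replaced by $(1-t)(\theta_*^0)^2+t\theta_*^2$, with $t\in[0,1]$ outside a countable set.
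\item $\Omega=\R^3$ and \eqref{decay} holds for every $\beta>0$, with $C=C(\beta)$.
\item $\Omega$ is $\R^3$ or a cylinder, $\gamma_e=\gamma_m=\gamma$, $\theta_e^0=\theta_m^0=\theta\in(0,\gamma/2)$, $\theta_e,\theta_m\le\gamma/2$, and \eqref{decay} holds with some $\beta>\gamma-2\theta$.
\end{enumerate}
The rate in \textup{(iv)} is optimal for every $\theta$. In a cylinder with annular cross-section there are smooth coefficients which satisfy its hypotheses with $\beta=\gamma-2\theta$ and give an open set of eigenvalues.
\end{theorem}

We do not obtain a classification like Theorem \ref{thm:five} when $\gamma_e\ne\gamma_m$ or when a limit exceeds $\gamma/2$. Nor do we know the optimal rate of decay in $\R^3$.

Sections \ref{sec:loc} and \ref{sec:dec} prove Theorem \ref{thm:dec}. The open sets of eigenvalues are constructed in Section \ref{sec:open}, and the positive statements about $k=5$ are proved in Section \ref{sec:disc}. Section \ref{sec:lim} encloses the spectral pollution of domain truncation at all frequencies. Section \ref{sec:ex} gives two examples in which truncation fails.

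\section{Gradient fields and localisation}\label{sec:loc}

In this section $\Omega$ may be bounded, and $M$ is any function in $L^\infty(\Omega;\C^{6\times6})$. We put $G_M=PM|_{\ran P}$. Since $\ran P\subset\ker A$, the projections $P,Q$ commute with $A$, and $PA=0$ on $\dom A$. For a cut-off $\eta$, the commutator $[A,\eta]$ is a bounded multiplication operator. The electric half of part (i) below is \cite[Proposition 3.1]{FM}.

\begin{lemma}\label{lem:cpt}
\textup{(i)} If $V\in L^\infty(\Omega;\C^{6\times6})$ tends to zero at infinity, then $VQ(A\pm i)^{-1}$ and $(A\pm i)^{-1}QV$ are compact.

\textup{(ii)} $[P,\eta]$ is compact for every cut-off $\eta$.
\end{lemma}

\begin{proof}
(i) Let $F\in\dom A$ and $QF=(E,H)$. These fields are divergence-free, have the same curls as the components of $F$, and satisfy $\nu\times E=0$, $\nu\cdot H=0$. In a bounded Lipschitz domain, the fields in $L^2$ with curl and divergence in $L^2$ and with either of these boundary conditions embed compactly in $L^2$ \cite{Weber,Picard}. Hence $\eta Q(A\pm i)^{-1}$ is compact if $\eta$ is supported in an interior ball or a boundary chart. A partition of unity gives this for every cut-off. Finally, $V$ is a uniform limit of functions $V\eta$, and the second operator is handled by taking adjoints.

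(ii) The operator $(A-i)\eta P=([A,\eta]-i\eta)P$ is bounded. By (i),
\[
(Q\eta P)^*(Q\eta P)=P\cdot\eta Q(A-i)^{-1}\cdot(A-i)\eta P
\]
is compact. So $Q\eta P$ is compact, and so is $[P,\eta]=(Q\eta P)^*-Q\eta P$.
\end{proof}

An \emph{exhaustion} is an increasing sequence of bounded Lipschitz domains $\Omega_n\subset\Omega$ such that, for each $R$, $\Omega_n\cap B(0,R)=\Omega\cap B(0,R)$ when $n$ is large. Operators on $\Omega_n$ carry the subscript $n$, and fields on $\Omega_n$ are extended by zero.

\begin{lemma}\label{lem:loc}
Let $(\Omega_n)$ be an exhaustion, or let $\Omega_n=\Omega$ for all $n$. If $F_n\in\dom A_n$, $F_n\wto0$ and $(A_n-M)F_n\to0$, then for every cut-off $\eta$
\[
Q\eta F_n\to0,\qquad G_MP\eta F_n\to0.
\]
\end{lemma}

\begin{proof}
Take a cut-off $\chi$ equal to $1$ near the support of $\eta$. For large $n$ we have $\chi F_n\in\dom A$, and $A\chi F_n=\chi A_nF_n+[A,\chi]F_n\wto0$. Lemma \ref{lem:cpt} gives
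\begin{align*}
Q\eta F_n&=\eta Q\chi F_n-[P,\eta]\chi F_n\to0,\\
PM\eta F_n&=P\eta A\chi F_n+o(1)=[P,\eta]A\chi F_n+o(1)\to0.
\end{align*}
Therefore $PMP\eta F_n=PM\eta F_n-PMQ\eta F_n\to0$.
\end{proof}

\section{Decomposition of the essential spectrum}\label{sec:dec}

We first give a decomposition which needs no hypothesis at infinity. Call a sequence $(F_n)$ \emph{escaping} if $\eta F_n\to0$ for every cut-off $\eta$, and \emph{confined} if $F_n-\chi F_n\to0$ for some cut-off $\chi$.

\begin{theorem}\label{thm:gen}
Let $\Omega$ be any Lipschitz domain and $M\in L^\infty(\Omega;\C^{6\times6})$. Then $A-M$ has a singular sequence if and only if it has an escaping one or $G_M$ has a confined one.
\end{theorem}

\begin{proof}
Let $(F_n)$ be singular for $A-M$ and not escaping. Along a subsequence, $\|\eta F_n\|$ is bounded away from zero for some $\eta$. By Lemma \ref{lem:loc}, the vectors $P\eta F_n=\eta F_n+o(1)$ give, after normalisation, a confined singular sequence for $G_M$.

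Conversely, let $(g_n)$ be singular for $G_M$ and put $k_n=(A-i)^{-1}QMg_n$. Then
\begin{equation}\label{corr}
(A-M)(g_n+k_n)=-G_Mg_n+(i-M)k_n.
\end{equation}
If $(g_n)$ is confined, then $k_n=(A-i)^{-1}Q(\chi M)g_n+o(1)\to0$ by Lemma \ref{lem:cpt}(i). So $g_n+k_n$, normalised, is singular for $A-M$.
\end{proof}

We return to $M=M(\omega)$, $\omega\notin\Pi$, and record three identities. First,
\begin{equation}\label{GM}
G_{M(\omega)}=\frac{\zeta_e(\omega)-T_e}{\omega+i\gamma_e}\oplus\frac{\zeta_m(\omega)-T_m}{\omega+i\gamma_m}.
\end{equation}
Second, $J\cL(\omega)J=\cL(\omega)^*$ for the conjugation $J(E,H)=(\overline E,-\overline H)$, and likewise for $\cA$ with $J\oplus J$. By \cite[Theorem IX.1.6]{EE}, the sets $\sigma_{e1},\dots,\sigma_{e4}$ therefore coincide. Third, suppose that $\kappa^2=f(\omega)\neq0$. Put $N=\diag(d,d^{-1})$ with $d^2=\kappa/(iY_\infty)$. Then $NAN=A$ and $N^2=\kappa M_\infty^{-1}$, so
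\begin{equation}\label{scale}
N(A-M_\infty)N=A-\kappa,\qquad N\cL(\omega)N=A-\kappa-\kappa M_\infty^{-1}V.
\end{equation}

\begin{lemma}\label{lem:T}
The set $\sigma_e(T_*)$ contains the essential range of $\theta_*^2$, in particular $(\theta_*^0)^2$. The spectrum of $T_*$ lies in the convex hull of this range.
\end{lemma}

\begin{proof}
Let $x_0$ be a Lebesgue point of $\theta_*$, and let $\varphi\in C_c^\infty(\R^3)$ with $\|\nabla\varphi\|=1$. The gradients of $n^{1/2}\varphi(n(x-x_0))$ form a singular sequence for $T_*-\theta_*(x_0)^2$. Since $\sigma_e(T_*)$ is closed, the first assertion follows. The second is the numerical range enclosure.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose $\zeta_*(\omega)\notin\sigma_e(T_*)$ for $*=e,m$. Then $f(\omega)\ne0$. If $\Omega_n$ is as in Lemma \ref{lem:loc} and $F_n\in\dom A_n$, $F_n\wto0$, then $(A_n-M)F_n\to0$ if and only if $(A_n-M_\infty)F_n\to0$.
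\end{lemma}

\begin{proof}
By Lemma \ref{lem:T}, $\zeta_*(\omega)\neq(\theta_*^0)^2$, so $Y_\infty Z_\infty\ne0$. Thus neither $G_M$ nor $G_{M_\infty}$ has a singular sequence. By Lemma \ref{lem:loc}, either of the two convergences implies that $(F_n)$ is escaping, and hence that $VF_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
It suffices to take $k=2$. Let $\omega\notin\Pi$. If $\zeta_*(\omega)\in\sigma_e(T_*)$ for $*=e$ or $m$, then $G_M$ has a singular sequence $(g_n)$ by \eqref{GM}. Since $M_\infty$ commutes with $P$, we have $k_n=(A-i)^{-1}QVg_n\to0$ in \eqref{corr}. Hence $\omega\in\sigma_e(\cL)$.

Otherwise, Lemma \ref{lem:transfer} and \eqref{scale} show that $\omega\in\sigma_e(\cL)$ if and only if $\kappa\in\sigma_e(A)$, where $\kappa^2=f(\omega)\ne0$. By the polar decomposition of $\curl_0$, the operators $A$ and $\cC^{1/2}\oplus(-\cC^{1/2})$ are unitarily equivalent up to their kernels. So the condition is $f(\omega)\in\sigma_e(\cC)$.

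For the poles, take $w\in C_c^\infty(\R^3)^3$ with $\|\curl w\|=1$, a common Lebesgue point $x_0$ of $\theta_e,\theta_m$, and $w_n=n^{1/2}w(n(x-x_0))$. Then $w_n\to0$, while $\curl w_n$ is a weakly null sequence of unit vectors. Moreover
\[
(\cA+i\gamma_e)\big(0,i\theta_e(x_0)w_n,\curl w_n,0\big)=\big((\theta_e-\theta_e(x_0))\curl w_n,0,0,0\big)+o(1)\to0.
\]
For $-i\gamma_m$ use $(-i\theta_m(x_0)w_n,0,0,\curl w_n)$.
\end{proof}

\begin{rem}
Off the poles, the proof only uses that $Y,Z$ are bounded complex functions with limits at infinity. For any such functions, $A-M$ is Fredholm if and only if the compressions of $Y$ to $\ran P_e$ and of $Z$ to $\ran P_m$ are Fredholm and $-Y_\infty Z_\infty\notin\sigma_e(\cC)$. This covers further Lorentz resonances and variable damping.
\end{rem}

Put $\theta_{\max}=\max_*\|\theta_*\|_\infty$ and
\[
\cT=\bigcup_{*=e,m}\Big(-i[0,\gamma_*]\cup\big([-\theta_{\max},\theta_{\max}]-i\gamma_*/2\big)\Big),\qquad \cE=\cT\cup f^{-1}([0,\infty)).
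\]
The compact set $\cT$ has connected complement, and it contains $\Pi$ and $\zeta_*^{-1}([0,\theta_{\max}^2])$. Outside $\cT$, therefore, $G_{M(\omega)}$ is invertible and $f(\omega)\ne0$. By Theorem \ref{thm:dec}, $\sigma_{e1}(\cA)$ lies in the closed nowhere dense set $\cE$. The analytic Fredholm theorem now gives
\begin{equation}\label{dense}
\text{\eqref{dec} holds with $k=5$}\quad\Longleftrightarrow\quad\rho(\cA)\text{ is dense in }\C.
\end{equation}

\section{Open sets of eigenvalues}\label{sec:open}

In this section $\gamma_e=\gamma_m$, and by rescaling we take both equal to $1$. With
\[
p=1-i\omega,\qquad z=p(1-p)=\omega^2+i\omega,
\]
we have $Y=p-1+\theta_e^2/p=(\theta_e^2-z)/p$, and similarly for $Z$.

For a stratified medium, \eqref{PDE} leads to a Riccati equation with a pole at $p=0$. We shall solve it for all small $p$ at once, and let the solution define the medium through the requirement that the pole cancels. This idea is related to layer stripping in inverse scattering \cite{SWG}.

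Let $\cW_a$ be the Banach algebra of real power series $v=\sum_{j\ge0}v_jz^j$ with norm $\sum|v_j|a^j$. The backward shift $Sv=(v-v_0)/z$ has norm $1/a$. We write $v\succeq0$ if all $v_j\ge0$, and $v^-=\sum\max(-v_j,0)z^j$. A prime denotes the derivative in a real variable $r$.

\begin{lemma}\label{lem:cone}
Let $w\in C^1((0,R];\cW_a)$ satisfy $w'=\alpha w+G$, where $\alpha$ is real-valued, $\alpha\le C$ and $\|G^-\|\le C\|w^-\|$. If $\|w^-(r)\|\to0$ as $r\to0$, then $w\succeq0$ on $(0,R]$.
\end{lemma}

\begin{proof}
The functional $v\mapsto\|v^-\|$ is sublinear and Lipschitz, and $w(r+t)=(1+t\alpha)w+tG+o(t)$. Hence the upper right derivative of $\|w^-\|$ is at most $2C\|w^-\|$. Gronwall's inequality finishes the proof.
\end{proof}

Fix $b\in(0,1/4]$. Near $p=0$ the inverse of $p\mapsto z$ is
\[
p(z)=\tfrac12\big(1-\sqrt{1-4z}\big)=\sum_{j\ge1}\mathsf C_{j-1}z^j\in\cW_{1/4}.
\]
The Catalan numbers $\mathsf C_j$ are the moments of the positive measure $d\mathsf m=(2\pi)^{-1}\sqrt{(4-t)/t}\,dt$ on $[0,4]$. Put $s=(1-p)^2=1-z-p$, so that $p^{-2}=s/z^2$. We shall need the inequalities
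\begin{equation}\label{signs}
-Ss\succeq0,\qquad -S^3\big((c-z)(b-z)s\big)\succeq0\quad\text{for }0\le c\le b.
\end{equation}
The first is clear. In the second, the part $1-z$ of $s$ contributes the constant $1$. For $j\ge3$, the coefficient of $z^j$ in $(c-z)(b-z)p$ is $\int_0^4t^{j-3}(1-ct)(1-bt)\,d\mathsf m\ge0$.

Finally, let
\[
\Phi(c)=\max_{c\le z\le b}\frac{(z-c)(b-z)}{p(z)^2},\qquad 0<c\le b.
\]
This function is continuous and strictly decreasing, and $\Phi(b)=0$.

\begin{prop}\label{prop:flow}
Let $0<c_\infty\le b\le1/4$. If $c_\infty<b$, let $h(r)=\sinh\tau r$ with $\tau=\Phi(c_\infty)^{1/2}$. If $c_\infty=b$, let $h(r)=r^2$. Put $q=h''/h$, which equals $\tau^2$ or $2/r^2$.

There are a number $L>1/b$ and an even real-analytic function $c\ge0$ on $\R$, tending to $c_\infty$ at infinity, with the following property. Whenever $\re(1/z)>L$, the equation
\begin{equation}\label{SL}
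u''=\Big(q+\frac{(c-z)(b-z)}{p(z)^2}\Big)u
\end{equation}
has a non-zero solution such that $u/h$ is even and analytic on $\R$, and $u,u'$ decay exponentially.
\end{prop}

\begin{proof}
\emph{Step 1: the flow.} Let $\lambda=h'/h$. In $\cW_{1/4}$ consider
\begin{equation}\label{flow}
v'=\cF(v)-2\lambda v,\quad v(0)=0,\qquad \cF(v)=\frac{(b-z)v^2-(bv_0^2-z)s}{z}.
\end{equation}
The numerator vanishes at $z=0$, so $\cF$ is a continuous even polynomial map of $\cW_{1/4}$. The integral form of \eqref{flow} is
\[
v(r)=r\int_0^1\frac{h(rt)^2}{h(r)^2}\,\cF(v(rt))\,dt.
\]
On a small complex disc $|r|<\epsilon$, the right side is a contraction of the holomorphic functions with values in the unit ball of the complexified algebra. It preserves odd functions which are real on the real axis. We obtain an odd real-analytic solution, with $v_0'(0)>0$ because $\cF(0)=s$. We continue it as a real-analytic solution of \eqref{flow}.

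Let $(0,X)$ be the maximal interval on which $v$ exists and $0<v_0<1$. Define
\[
c=bv_0^2,\qquad \mu=(b-z)v-\lambda z=\mu_0+\mu_1z+z^2w.
\]
Since $\lambda'=q-\lambda^2$, equation \eqref{flow} gives
\begin{equation}\label{ric}
z\mu'=\mu^2-qz^2-(c-z)(b-z)s.
\end{equation}
On $(0,X)$ we have $\mu_0=bv_0>0$. Since $\lambda>0$, the function $\mu_1$ is bounded above on $(0,R]$ for each $R<X$.

\emph{Step 2: positivity.} Applying $S^3$ to \eqref{ric} yields
\[
w'=2\mu_1w+2\mu_0Sw+zw^2-S^3\big((c-z)(b-z)s\big).
\]
Here $\|(w^2)^-\|\le2\|w\|\,\|w^-\|$, and $w\to0$ as $r\to0$. By \eqref{signs} and Lemma \ref{lem:cone}, $w\succeq0$ on $(0,X)$.

\emph{Step 3: monotonicity.} Let
\[
\xi=\frac{\mu'}{b-z}=v'-\lambda'\frac{z}{b-z},
\]
which lies in $\cW_a$ for all $a<b$. For small $r>0$ we have $\xi\succeq0$. Indeed $\xi_0=v_0'>0$, while for $j\ge1$ we have $\xi_j=v_j'-\lambda'b^{-j}$, with $|v_j'|\le C4^j\le Cb^{-j}$ and $-\lambda'\to+\infty$ as $r\to0$.

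Differentiate \eqref{ric}, divide by $b-z$ and apply $S$. Since $c'=2\mu_0\xi_0$, the result is
\[
\xi'=2\mu_1\xi+2\mu_0S\xi+2zw\xi-2\mu_0\xi_0\,Ss-q'\frac{z}{b-z}.
\]
We have $w\succeq0$, $-Ss\succeq0$ and $q'\le0$. Lemma \ref{lem:cone} in $\cW_{b/2}$ gives $\xi\succeq0$ on $(0,X)$. In particular $c$ is non-decreasing, and $\mu'(r,z)\ge0$ for $0<z<b$.

\emph{Step 4: global existence.} Since $\mu(r,0)>0>-\lambda b=\mu(r,b)$, the function $\mu(r,\cdot)$ has a zero in $(0,b)$. At this zero, \eqref{ric} and Step 3 give $0<q\le(z-c)(b-z)/p^2$. Hence
\begin{equation}\label{barrier}
q(r)\le\Phi(c(r)),\qquad0<r<X.
\end{equation}
If $X$ were finite, $v_0$ would therefore stay away from $0$ and $1$ near $X$. It remains to bound $\|v\|$.

By Step 2, $bv_j-v_{j-1}\ge0$ for $j\ge2$. So the sequence $(b^jv_j)_{j\ge1}$ is non-decreasing. It tends to zero, whence $v_j\le0$ for $j\ge1$. At $z=1/4$, equation \eqref{flow} reads
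\[
(h^2v)'=(4b-1)v\cdot h^2v+(\tfrac14-c)h^2,
\]
so $v(r,1/4)\ge0$. Consequently $\|v\|=2v_0-v(r,1/4)\le2$, and $X=\infty$.

\emph{Step 5: the limit.} The function $c$ increases to some $\hat c\in(0,b]$, and $q\to\Phi(c_\infty)$ in both cases. By \eqref{barrier}, $\Phi(c_\infty)\le\Phi(\hat c)$. For $z\in(0,b)$, the function $\mu(\cdot,z)$ is monotone and bounded on $[1,\infty)$, so it converges. By \eqref{ric} its derivative also converges, necessarily to zero. Passing to the limit in \eqref{ric} gives
\[
\Phi(c_\infty)-\frac{(z-\hat c)(b-z)}{p^2}=\lim_{r\to\infty}\frac{\mu^2}{z^2}\ge0.
\]
Thus $\Phi(\hat c)\le\Phi(c_\infty)$, and $\hat c=c_\infty$.

\emph{Step 6: the solutions.} Extend $v$ to $\R$ as an odd function. For $0<|z|<1/4$ put
\[
u(r)=h(r)\exp\Big(-\frac{b-z}{z}\int_0^rv(t,z)\,dt\Big).
\]
Then $u'/u=-\mu/z$, and \eqref{ric} is \eqref{SL}. For $r\ge1$ we have $\mu_0(r)\ge\mu_0(1)>0$ and, by Step 4, $|\mu-\mu_0|\le C|z|$. If $\re(1/z)>L$ with $L$ large, it follows that $\re(\mu/z)\ge\mu_0(1)L-C\ge1$ for $r\geq1$. Hence $u,u'=O(e^{-|r|})$.
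\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five} when $\theta_e^0\theta_m^0\neq0$]
Let $c_\infty\le b$ be the numbers $(\theta_e^0)^2,(\theta_m^0)^2$ in increasing order. Take $c,L,u$ from Proposition \ref{prop:flow}, and let
\[
U=\{i(p(z)-1):\re(1/z)>L\}.
\]
This set is open and non-empty, and $z\ne b$ on it. Let $\omega\in U$.

If $\theta_e^0=\theta_m^0$, take $\Omega=\R^3$, $\theta_m^2=b$, $\theta_e^2=c(|x|)$ and
\[
E=\frac{u(|x|)}{|x|^2}\,e_3\times x,\qquad H=-Z^{-1}\curl E.
\]
The field $E$ is smooth and divergence-free, and $\Delta E=YZE$ by \eqref{SL}. Since $Z$ is constant, $\curl H=Z^{-1}\Delta E=YE$. Both fields decay exponentially, so $\omega$ is an eigenvalue.

If $\theta_e^0\ne\theta_m^0$, take $\Omega=\R\times\Gamma$ with $\Gamma$ a square of side $\sqrt2\pi/\tau$. Then $\tau^2$ is both a Neumann and a Dirichlet eigenvalue of $\Gamma$. For a corresponding eigenfunction $\varphi$, the field $K=u(x_1)\,e_1\times\nabla\varphi$ is divergence-free, and
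\[
\Delta K=\frac{(c-z)(b-z)}{p^2}K,\qquad \curl K=-u'\nabla\varphi-\tau^2u\varphi\,e_1.
\]
If $\theta_e^0<\theta_m^0$, choose $\theta_e^2=c(x_1)$, $\theta_m^2=b$, the Neumann eigenfunction, and $(E,H)=(K,-Z^{-1}\curl K)$. If $\theta_e^0>\theta_m^0$, choose $\theta_e^2=b$, $\theta_m^2=c(x_1)$, the Dirichlet eigenfunction, and $(E,H)=(Y^{-1}\curl K,K)$. In both cases $(E,H)\in\cH$ solves \eqref{PDE}, including the boundary condition.

Thus $U$ consists of eigenvalues, and \eqref{dec} fails for $k=5$ by \eqref{dense}.
\end{proof}

The example with the critical decay rate uses transverse electromagnetic (TEM) fields in a cylinder $\R\times\Gamma$. Let $\psi\in H^1(\Gamma)$ be harmonic, non-constant, and constant on each component of $\partial\Gamma$. On fields
\begin{equation}\label{TEM}
E=u_1(x_1)\nabla\psi,\qquad H=u_2(x_1)\,e_1\times\nabla\psi,\qquad u_1,u_2\in H^1(\R),
\end{equation}
the operator $A$ acts as $(u_1,u_2)\mapsto(-iu_2',-iu_1')$.

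\begin{proof}[Proof of the last assertion of Theorem \ref{thm:pos}]
Let $\Gamma$ be an annulus, $0<\theta<1/2$ and $\delta=1-2\theta$. We now use $\cW_\theta$ and $S$ with $p$ as the variable. As $\ell\to\infty$, $\tanh((1-p)\ell)\to1$ uniformly for $|p|\le1/2$, and hence in $\cW_\theta$. Fix $\ell$ for which the distance to $1$ is less than $\delta/2$. Let $\theta_m:\R\to[0,\theta]$ be smooth and even, zero on $[-\ell,\ell]$ and equal to $\theta$ near infinity. Consider
\begin{equation}\label{flow2}
y'=(p-1+\theta_m(r)^2S)(y^2-1),\qquad y(0)=0.
\end{equation}
On $[0,\ell]$ the solution is $\tanh((1-p)r)$. The operator $p+\theta_m^2S$ has norm at most $2\theta<1$, and $y^2-1=2(y-1)+(y-1)^2$. So the upper right derivative of $n=\|y-1\|$ is at most $-2\delta n+2n^2$. Since $n(\ell)<\delta/2$, the solution is global, $n<\delta/2$ for $r\ge\ell$, and $n=O(e^{-2\delta r})$.

Extend $y$ as an odd function and set $\theta_e=\theta_m|y_0|$. As functions of $x_1$, the coefficients are smooth, are at most $\theta(1+\delta/2)\le1/2$, and satisfy \eqref{decay} with $\beta=\delta$. For $0<|p|<\theta$, equation \eqref{flow2} says $y'=Zy^2-Y$. Hence $u_1=\exp(-\int_0^rZy\,dt)$ and $u_2=yu_1$ satisfy $u_1'=-Zu_2$, $u_2'=-Yu_1$, and the field \eqref{TEM} solves \eqref{PDE}. As $r\to+\infty$, $Zy\to p-1+\theta^2/p$. The field therefore decays exponentially on the non-empty open set of $p$ where this limit has positive real part.
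\end{proof}

\section{Discreteness of the remaining spectrum}\label{sec:disc}

By \eqref{dense}, in each case we must show that $\rho(\cA)$ is dense. Since $\|M(\omega)-\omega\|=O(|\omega|^{-1})$ and $A=A^*$, we have
\begin{equation}\label{far}
\omega\in\rho(\cA)\quad\text{if $|\omega|$ and $|\omega\im\omega|$ are sufficiently large.}
\end{equation}
By the analytic Fredholm theorem, any point which can be joined to such an $\omega$ outside $\sigma_e(\cA)$ lies in $\overline{\rho(\cA)}$.

\begin{proof}[Proof of Theorem \ref{thm:five} when $\theta_e^0\theta_m^0=0$]
Let $\gamma=1$, and let the two limits be $0$ and $\theta\le1/2$. Write $p=1-i\omega=p_1+ip_2$. Then
\[
-f=(p-1)^2+\theta^2-\theta^2/p,\qquad \im f=p_2\Psi,\quad \Psi=2(1-p_1)-\theta^2/|p|^2.
\]
It suffices to treat points with $p_2\neq0$, $p_1\ne1/2$ and $\Psi\ne0$. The first two conditions exclude $\cT$. We take $p_2>0$, the other case being symmetric.

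For $t\ge0$, the equation $f=t$ gives $p(p-1)^2+\theta^2(p-1)+tp=0$. This cubic has a root in $[0,1]$, and its roots add up to $2$. Its non-real roots therefore have $p_1\ge1/2$. So the quadrant $p_1<1/2$, $p_2>0$ misses $\cE$, and it contains points as in \eqref{far}.

If $p_1>1/2$ and $\Psi>0$, then $p_1<1$. Increasing $p_2$ keeps $\Psi$ positive and leads to \eqref{far}.

The set $\{p_1>1/2,\ p_2>0,\ \Psi<0\}$ is stable under decreasing $p_2$ towards zero. It projects onto $\{p_1>1/2:2p_1^2(1-p_1)<\theta^2\}$. This is a half-line, because $2p_1^2(1-p_1)$ equals $1/4\ge\theta^2$ at $p_1=1/2$, then increases, and then decreases to $-\infty$. Hence the set is connected. It misses $\cE$ and contains points with $p_1$ large, to which \eqref{far} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}\textup{(i), (ii)}]
(i) Here $f=\omega^2$. If $\re\omega\ne0$ and $\im\omega\notin\{0,-\gamma_e/2,-\gamma_m/2\}$, a horizontal half-line joins $\omega$ to infinity outside $\cE$.

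(ii) Fix $\omega\notin\cE$. By Theorem \ref{thm:dec}, $A-M_\infty-tV$ is Fredholm for $t\in[0,1]$, hence in a connected complex neighbourhood of $[0,1]$. It is invertible at $t=0$ by \eqref{scale}, and so for all but finitely many $t\in[0,1]$. Now let $\omega$ run through a countable dense subset of $\C\setminus\cE$.
\end{proof}

For (iii) and (iv) we continue analytically across $f^{-1}([0,\infty))$. Assume \eqref{decay}, and put $w_\beta=e^{-\beta|x|}$. For $\omega\notin\cT$, the function $V_1=w_\beta^{-2}M_\infty^{-1}V$ is bounded. For $\kappa^2=f(\omega)$ with $\im\kappa>0$, define
\[
R(\kappa)=w_\beta(A-\kappa)^{-1}w_\beta,\qquad \cB(\omega,\kappa)=I-\kappa V_1R(\kappa).
\]
For bounded operators, $I-T_1T_2$ is invertible if and only if $I-T_2T_1$ is. By \eqref{scale}, $\cB(\omega,\kappa)$ is therefore invertible if and only if $\omega\in\rho(\cA)$.

\begin{lemma}\label{lem:cont}
The function $R$ continues holomorphically to
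\[
\{\im\kappa>0\}\cup\{\im\kappa>-\beta,\ |\re\kappa|<\kappa_1,\ \kappa\ne0\},
\]
where $\kappa_1>0$ for a cylinder and $\kappa_1=\infty$ for $\R^3$. The continued operator $\cB(\omega,\kappa)$ is Fredholm for $\omega\notin\cT$. In $\R^3$, $R(\kappa)$ is bounded for real $|\kappa|\ge1$.
\end{lemma}

\begin{proof}
In $\R^3$ the Fourier transform gives
\[
(A-\kappa)^{-1}=(A+\kappa+\kappa^{-1}\nabla\Div)(-\Delta-\kappa^2)^{-1}.
\]
For $|\alpha|\le2$, the operator $w_\beta\partial^\alpha(-\Delta-\kappa^2)^{-1}w_\beta$ continues to $\im\kappa>-\beta$, by the explicit kernel $e^{i\kappa|x-y|}/(4\pi|x-y|)$ and elliptic regularity. Its norm is $O(|\kappa|^{|\alpha|-1})$ for real $|\kappa|\ge1$, by Agmon's estimate \cite[Appendix A]{Agmon}.

In a cylinder, separation of variables \cite{Fil} splits $\ran Q$ into subspaces reducing $A$: finitely many (possibly no) TEM spaces \eqref{TEM}, and a remainder on which $|A|\ge\kappa_1>0$. On the remainder the resolvent is holomorphic in the stated set, and on $\ran P$ it equals $-1/\kappa$. On a TEM space its kernel is entire in $\kappa$ and is $O(e^{-|x_1-y_1|\im\kappa})$. With the weights, this kernel is Hilbert-Schmidt for $\im\kappa>-\beta$.

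For $\im\kappa>0$, the operator $R(\kappa)+\kappa^{-1}w_\beta Pw_\beta=w_\beta Q(A-\kappa)^{-1}w_\beta$ is compact by Lemma \ref{lem:cpt}. It remains compact under continuation, by the identity theorem in the Calkin algebra. So $\cB$ is a compact perturbation of $I+V_1w_\beta Pw_\beta$. This operator is invertible, because $I+Pw_\beta V_1w_\beta P=M_\infty^{-1}G_M\oplus I_{\ran Q}$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}\textup{(iii), (iv)}]
(iii) Let $\omega_0\notin\cE$. For large $t>0$, the equation $f(\omega)=t$ has a continuous branch of solutions $\omega\sim\sqrt t$. Join $\omega_0$ to this branch by a path in $\C\setminus\cT$, and then follow the branch to infinity. Continue $\kappa=\sqrt f$ along the path, starting with $\im\kappa>0$. Since $\kappa$ is eventually real, we can fix $\beta$ with $\im\kappa>-\beta$ on the whole path.

Far along the path, $V_1=O(|\omega|^{-2})$, $\kappa=O(|\omega|)$ and $R(\kappa)=O(1)$, so $\cB$ is invertible. Apply the analytic Fredholm theorem in a finite chain of discs along the path. It shows that $\cB$ is invertible in a punctured neighbourhood of $\omega_0$. Hence $\omega_0\in\overline{\rho(\cA)}$.

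(iv) Let $\gamma=1$ and $\delta=1-2\theta$. By symmetry it suffices to consider $\im p>0$. There $z=p(1-p)\notin[0,1/4]$. Since $\theta_e,\theta_m\le1/2$, both $G_M$ and $M_\infty$ are invertible. Only these two properties of $\omega\notin\cT$ were used above, so $\cB$ is available, and Fredholm, for these $p$. The function $k=Y_\infty=p-1+\theta^2/p$ maps $\{\im p>0\}$ conformally onto
\[
\cD=\C\setminus\big((-\infty,-1-2\theta]\cup[-\delta,\infty)\big),
\]
and $f=-k^2$. The set $\cD\cap\{\re k<0\}$ is connected, is free of essential spectrum, and contains points as in \eqref{far}. So the resolvent set is dense in it.

For $\re k>0$ take $\kappa=ik$. By Lemma \ref{lem:cont}, $\cB$ is a holomorphic Fredholm family on
\[
\cD\cap\big(\{\re k>0\}\cup\{\re k>-\beta,\ |\im k|<\kappa_1\}\big).
\]
As $\beta>\delta$, this set is connected: its upper and lower halves are joined just to the left of $-\delta$. By \eqref{far}, $\cB$ is invertible when $\re p$ is large and positive. It is therefore invertible off a discrete set, and the resolvent set is dense in $\cD\cap\{\re k>0\}$ as well.
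\end{proof}

\section{Limiting essential spectrum and spectral pollution}\label{sec:lim}

Fix an exhaustion $(\Omega_n)$. The \emph{limiting essential spectrum} $\sigma_e((\cL_n))$ consists of those $\omega\notin\Pi$ for which, along a subsequence, there are unit vectors $F_n\in\dom A_n$ with $F_n\wto0$ and $\cL_n(\omega)F_n\to0$; see \cite{Bogli}. Define $\sigma_e((A_n))$ in the same way. It is a closed symmetric subset of $\R$. The set
\[
\Lambda=\{\kappa^2:\kappa\in\sigma_e((A_n))\}\subset[0,\infty)
\]
does not depend on the medium. A point of $\rho(\cL)$ is a point of \emph{spectral pollution} if it is a limit, along a subsequence, of points $\omega_n\in\sigma(\cL_n)$. The next theorem extends the reduction to constant coefficients in \cite[Section 5]{FM} to all frequencies.

\begin{theorem}\label{thm:trunc}
We have $\sigma_e((\cL_n))=\sigma_e(\cL)\cup f^{-1}(\Lambda)$. Spectral pollution is confined to $f^{-1}(\Lambda)$. Every isolated point of $\sigma(\cL)$ outside $\sigma_e((\cL_n))$ is a limit of points $\omega_n\in\sigma(\cL_n)$.
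\end{theorem}

\begin{proof}
The boundedly supported elements of $\dom A$ form a core, and each lies in $\dom A_n$ for large $n$. Hence $\sigma_e(\cL)\subset\sigma_e((\cL_n))$. If $\omega\notin\sigma_e(\cL)$, then Lemma \ref{lem:transfer} and \eqref{scale} show that $\omega\in\sigma_e((\cL_n))$ if and only if $f(\omega)\in\Lambda$. This proves the first assertion.

Testing against the same core shows that
\begin{equation}\label{weak}
\cL_n(\omega)F_n\to0,\quad F_n\wto F\qquad\Longrightarrow\qquad F\in\ker\cL(\omega).
\end{equation}
Let $K\subset\rho(\cL)\setminus f^{-1}(\Lambda)$ be compact. Then $\cL_n(\omega)$ is bounded below, uniformly for $\omega\in K$ and large $n$. Otherwise, along a subsequence, $\cL_n(\omega)F_n\to0$ for some $\omega\in K$ and unit vectors $F_n$. By \eqref{weak} we would have $F_n\wto0$, contradicting the first assertion. Since $\cL_n^*=J\cL_nJ$, the inverses exist and are uniformly bounded on $K$. This excludes pollution outside $f^{-1}(\Lambda)$.

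Finally, let $\omega_0$ be an isolated point as in the statement. It is an eigenvalue. Take for $K$ a small circle around it. Suppose that, for infinitely many $n$, $\cL_n$ has no spectrum inside $K$. The maximum principle then bounds $\cL_n(\omega_0)^{-1}$ uniformly for these $n$. This is impossible, since the eigenfunction can be approximated in graph norm by elements of the core.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Pollution below the cut-off frequency}
In \cite[Theorem 5.13]{FM} the pollution inside $\Sigma$ is enclosed in $f^{-1}(W_e(\cC))$, where $W_e$ is the essential numerical range. For general exhaustions one cannot replace $\Lambda$ by $W_e(\cC)$, as we now show.

Let $\Omega=\R\times\Gamma$ with $\Gamma=(0,\pi)^2$, and let $\theta_e=\theta_m=0$. Then $\cL(\omega)=A-\omega$ and $\sigma(\cC)=W_e(\cC)=[1,\infty)$. Take a closed square $\Gamma'\subset\Gamma$ and
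\[
\Omega_n=\big((-2\ell,2\ell)\times\Gamma\big)\setminus\big([\ell,2\ell)\times\Gamma'\big),\qquad\ell=2^n.
\]
Let $\omega\in\R$ and $0\ne\chi\in C_c^\infty(1,2)$. Consider the fields \eqref{TEM} for the cross-section $\Gamma\setminus\Gamma'$, with
\[
u_1=u_2=\ell^{-1/2}\chi(x_1/\ell)e^{i\omega x_1}.
\]
They lie in $\dom A_n$, have constant norm, and are mapped by $A_n-\omega$ to $O(1/\ell)$. Since $A_n$ is self-adjoint, the distance from $\omega$ to $\sigma(A_n)$ tends to zero. Thus $\Lambda=[0,\infty)$, and all of $(0,1)\subset\Sigma$ is pollution.

The step in \cite{FM} which does not apply is Lemma 5.12 there. Limits of compactly supported divergence-free fields have zero normal trace, and the electric fields above do not; compare \cite[Section 3]{FM3}.

\subsection{Eigenvalues missed by truncation}
For dissipative Schr\"odinger operators with a suitably integrable imaginary potential, domain truncation detects the whole essential spectrum and, given unique continuation, the whole spectrum \cite{CM}. The media of Theorem \ref{thm:five} behave differently.

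\begin{prop}
Take the radial medium in $\R^3$ and the set $U$ from the proof of Theorem \ref{thm:five}, with $L$ large, and let $\Omega_n=B(0,n)$. At most countably many points of $U\setminus i\R$ are limits, along a subsequence, of points $\omega_n\in\sigma(\cL_n)$.
\end{prop}

\begin{proof}
We have $1/p=1/z-1/(1-p)$. For large $L$ it follows that $\re Y_\infty=\re Z_\infty>0$ on $U$. Hence each of the two components $U'$ of $U\setminus i\R$ misses $\cE$, and so misses $\sigma_e((\cL_n))$.

Real vector spherical harmonics split $\cH$ into the radial fields and countably many transverse electric and transverse magnetic channels. These subspaces reduce $\cL$, $\cL_n$ and $J$. On $U'$ the functions $Y,Z$ do not vanish, so there are no radial solutions. In a channel of degree $l\geq1$ the equations become
\[
u_1'=-Zu_2,\qquad u_2'=-\Big(Y+\frac{l(l+1)}{r^2Z}\Big)u_1,
\]
or the same system with $Y,Z$ interchanged. At the regular singular point $r=0$, $u_1$ behaves like $r^{l+1}$ or $r^{-l}$. Only the first behaviour gives a square integrable field, so such a solution is unique up to a factor.

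Call a channel \emph{full} if it meets $\ker\cL(\omega)$ non-trivially for all $\omega\in U'$. By the analytic Fredholm theorem, any other channel does so only on a discrete set. Let $\omega\in U'$ avoid all these discrete sets, and suppose $\sigma(\cL_n)\ni\omega_n\to\omega$ along a subsequence. By Theorem \ref{thm:gen} in the ball, $\cL_n(\omega_n)$ has no singular sequence, so it is Fredholm of index zero. Its kernel therefore contains a unit vector $F_n$ lying in a single channel.

If this channel were full, $F_n$ would extend to some $(E,H)\in\ker\cL(\omega_n)$ with $\nu\times E=0$ on $|x|=n$. Integration by parts would give
\[
\int_{|x|>n}\big(Y|E|^2+\overline Z|H|^2\big)\,dx=0.
\]
For large $n$, both $\re Y$ and $\re Z$ are positive in $|x|>n$. The solution would then vanish there, and hence everywhere, which is impossible.

So, for large $n$, $F_n$ is orthogonal to all full channels, and hence to $\ker\cL(\omega)$. By \eqref{weak}, $F_n\wto0$. This gives $\omega\in\sigma_e((\cL_n))$, a contradiction.
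\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 2 (1975), 151--218.

\bibitem{ABMW} G.~S. Alberti, M.~Brown, M.~Marletta, I.~Wood, Essential spectrum for Maxwell's equations, \emph{Ann. Henri Poincar\'e} 20 (2019), 1471--1499.

\bibitem{Bogli} S.~B\"ogli, Local convergence of spectra and pseudospectra, \emph{J. Spectr. Theory} 8 (2018), 1051--1098.

\bibitem{BFMT} S.~B\"ogli, F.~Ferraresso, M.~Marletta, C.~Tretter, Spectral analysis and domain truncation for Maxwell's equations, \emph{J. Math. Pures Appl.} 170 (2023), 96--135.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L.~Chesnel, P.~Ciarlet Jr., T-coercivity for the Maxwell problem with sign-changing coefficients, \emph{Comm. Partial Differential Equations} 39 (2014), 1007--1031.

\bibitem{BDPW} M.~Brown, T.~Dohnal, M.~Plum, I.~Wood, Spectrum of the Maxwell equations for a flat interface between homogeneous dispersive media, arXiv:2206.02037.

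\bibitem{CJ} M.~Cassier, P.~Joly, An operator approach to the analysis of electromagnetic wave propagation in dispersive media. Part 1: general results, arXiv:2504.00239.

\bibitem{CM} M.~J. Colbrook, M.~Marletta, No spectral invisibility for dissipative barrier truncations in any dimension, arXiv:2607.22120.

\bibitem{CDS} M.~Costabel, E.~Darrigrand, H.~Sakly, The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body, \emph{C. R. Math.} 350 (2012), 193--197.

\bibitem{DPSW} T.~Dohnal, M.~Plum, K.~M. Schmidt, I.~Wood, Spectrum of the Maxwell equations for a flat interface between non-homogeneous dispersive media in 2D and 3D, arXiv:2606.04224.

\bibitem{EE} D.~E. Edmunds, W.~D. Evans, \emph{Spectral Theory and Differential Operators}, Oxford University Press, 1987.

\bibitem{FM} F.~Ferraresso, M.~Marletta, Spectral properties of the inhomogeneous Drude-Lorentz model with dissipation, \emph{J. Differential Equations} 346 (2023), 313--346. Numbering refers to arXiv:2206.07644.

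\bibitem{FM2} F.~Ferraresso, M.~Marletta, Essential spectrum for dissipative Maxwell equations in domains with cylindrical ends, \emph{J. Math. Anal. Appl.} (2024).

\bibitem{FM3} F.~Ferraresso, M.~Marletta, Essential spectral geometry of the Maxwell system in unbounded domains, arXiv:2609.20339.

\bibitem{Fil} N.~Filonov, Maxwell operator in a cylinder. Separation of variables, arXiv:2012.01034.

\bibitem{GGK} I.~Gohberg, S.~Goldberg, M.~A. Kaashoek, \emph{Classes of Linear Operators I}, Birkh\"auser, 1990.

\bibitem{Picard} R.~Picard, An elementary proof for a compact imbedding result in generalized electromagnetic theory, \emph{Math. Z.} 187 (1984), 151--164.

\bibitem{Seeley} R.~Seeley, A simple example of spectral pathology for differential operators, \emph{Comm. Partial Differential Equations} 11 (1986), 595--598.

\bibitem{SWG} J.~Sylvester, D.~Winebrenner, F.~Gylys-Colwell, Layer stripping for the Helmholtz equation, \emph{SIAM J. Appl. Math.} 56 (1996), 736--754.

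\bibitem{Wang} Q.~Wang, C.~Zhu, X.~Zheng, H.~Xue, B.~Zhang, Y.~D. Chong, Continuum of bound states in a non-Hermitian model, arXiv:2210.03738.

\bibitem{Weber} C.~Weber, A local compactness theorem for Maxwell's equations, \emph{Math. Methods Appl. Sci.} 2 (1980), 12--25.

\end{thebibliography}

\end{document}
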